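# The odd ideal gas beyond Sonine truncations: sign and range of the Hall transport coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chiral collisions can give a dilute gas an odd viscosity and an odd thermal conductivity. These coefficients have so far been computed model by model, from truncated expansions. Here we obtain exact results for the two-dimensional Boltzmann equation. First, we find the full range of the transport coefficients. Any positive viscosity and thermal conductivity, together with any two odd coefficients, are produced exactly by some smooth cross-section. The second law is therefore the only universal constraint on them. Second, we show that if the even sine harmonics of the cross-section share a sign, both odd coefficients have that sign and obey sharp lower bounds. As an application, we bracket the exact Hall angles of two chiral hard-disk gases within 11%, for every strength of the chirality.

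---

*Introduction.* Hydrodynamics summarizes the microscopic dynamics of a fluid in a few transport coefficients. Symmetry decides which of them may appear, and kinetic theory supplies their values. In an isotropic two-dimensional gas of point particles, the viscous stress $\eta_{ijkl}\partial_l v_k$ and the heat flux $-\lambda_{ij}\partial_jT$ involve four numbers:

$$
\eta_{ijkl}=\eta(\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}-\delta_{ij}\delta_{kl})+\eta^{\rm o}(\epsilon_{ik}\delta_{jl}+\epsilon_{jl}\delta_{ik}),\qquad
\lambda_{ij}=\lambda\delta_{ij}+\lambda^{\rm o}\epsilon_{ij}.\tag{1}
$$

The second law fixes the sign of $\eta$ and $\lambda$. It says nothing about the odd coefficients $\eta^{\rm o}$ and $\lambda^{\rm o}$, which produce no entropy and occur in magnetized gases, electron fluids and active matter [1,2].

Fruchart, Han, Scheibner and Vitelli [3] traced collisional odd transport to the non-Hermiticity of the linearized collision operator, and evaluated it numerically for two cross-sections. Later work treated driven rough disks [4] and inelastic disks with transverse kicks [5]. Closest to our setting, Lier and Matus [6] studied elastic disks whose radius depends on the handedness of the encounter. They carried the Sonine expansion to fifth order and checked the viscosities against simulations. Stochastic thermodynamics also gives upper bounds on odd responses [7]. These works do not give a general criterion for the odd coefficients to be nonzero or to have a given sign. They also leave open whether the four coefficients constrain one another, as the Eucken relation of ordinary gases [8] would suggest.

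We address these questions for the gas of Ref. [3], without truncating its collision operator. The proofs are in the Supplemental Material (SM).

*Harmonics of the cross-section.* Consider particles of mass $m$ at density $n$, temperature $T$ and pressure $p=nk_{\rm B}T$. Collisions conserve momentum and energy. A perturbation $f^\circ(1+\phi)$ of the Maxwellian relaxes under

$$
L\phi=\int g\,\sigma(g,\theta)f_2^\circ\,[\phi_1'+\phi_2'-\phi_1-\phi_2]\,d^2c_2\,d\theta .\tag{2}
$$

Here $g$ is the relative speed, and the primed relative velocity is the unprimed one rotated counterclockwise by $\theta$, as in Ref. [3]. The cross-section enters only through the complex rates

$$
\nu_k(g)=\gamma_k-i\omega_k=\frac{ng}{2}\int_{-\pi}^{\pi}\sigma(g,\theta)\,(1-e^{ik\theta})\,d\theta,\qquad k\text{ even}.\tag{3}
$$

The damping $\gamma_k$ is even in $k$, and the precession $\omega_k$ is odd. We assume that the total cross-section times $g$ is polynomially bounded. We also assume that $\gamma_k\ge c\min(1,g)$ and $|\omega_k|\le C\gamma_k$ for even $k\neq0$, with constants $c,C>0$. These conditions guarantee that the transport coefficients exist.

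We encode the four coefficients in two effective rates:

$$
\eta+i\eta^{\rm o}=\frac{p}{\nu_\eta},\qquad \lambda+i\lambda^{\rm o}=\frac{4k_{\rm B}}{m}\,\frac{p}{\nu_\lambda}.\tag{4}
$$

The lowest Sonine approximation replaces both rates by $\langle\nu_2\rangle$, where

$$
\langle h\rangle=\frac12\int_0^\infty h\;y^2e^{-y}\,dy,\qquad y=\frac{mg^2}{4k_{\rm B}T}.\tag{5}
$$

It therefore predicts a Prandtl number $2k_{\rm B}\eta/m\lambda=1/2$ and equal Hall angles, $\eta^{\rm o}/\eta=\lambda^{\rm o}/\lambda$, for every gas.

*A sign rule.* Expand $\phi_1+\phi_2$ in Fourier harmonics of the direction of the relative velocity. Let $w_k(g)$ be the mean square of the $k$th harmonic at fixed $g$. In the Maxwellian scalar product,

$$
-(\phi,L\phi)=\sum_{k=2,4,\dots}\mathbb E\big[\gamma_k(w_k+w_{-k})-i\,\omega_k(w_k-w_{-k})\big],\tag{6}
$$

where $\mathbb E$ is the equilibrium average. The positivity of the real part is the linearized $H$ theorem.

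The imaginary part has a positivity property of its own. Heat flux and shear stress depend on the direction $\vartheta$ of the velocity as $e^{i\ell\vartheta}$, with $\ell=1$ and $\ell=2$. For every perturbation of either type, $w_k\ge w_{-k}$, separately for each harmonic and each speed (SM, Sec. II).

Call a gas *one-handed* if $\omega_k(g)\ge0$ for all $g$ and all $k=2,4,\dots$ Then

$$
\text{one-handed and }\ \omega_2\not\equiv0\quad\Longrightarrow\quad\eta^{\rm o}>0\ \text{ and }\ \lambda^{\rm o}>0\tag{7}
$$

at every temperature. A mirror reflection reverses all the signs.

For example, a gas is one-handed if $\sigma(g,\theta)+\sigma(g,\theta-\pi)-\sigma(g,-\theta)-\sigma(g,\pi-\theta)$ is nonnegative and nonincreasing on $0<\theta<\pi/2$. Indeed, $\omega_k$ is proportional to the integral of this function against $\sin k\theta$, and $\int_0^t\sin k\theta\,d\theta\ge0$ for all $t$.

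*Bounds.* Let $\nu_*=\gamma_*-i\omega_*$ denote either $\nu_\eta$ or $\nu_\lambda$. For every gas and every complex number $\zeta$,

$$
\frac{|\nu_*-\zeta|^2}{\gamma_*}\le\Big\langle\frac{|\nu_2-\zeta|^2}{\gamma_2}\Big\rangle.\tag{8}
$$

This is a kinetic counterpart of the elementary bounds for composites with complex or Hall conductivities [9,10]. See also Ref. [11] for variational methods with non-Hermitian Boltzmann operators.

In a one-handed gas with $\omega_2>0$, the non-dissipative parts obey the same inequality:

$$
\frac{|\nu_*-\zeta|^2}{\omega_*}\le\Big\langle\frac{|\nu_2-\zeta|^2}{\omega_2}\Big\rangle.\tag{9}
$$

Setting $\zeta=0$ makes the sign rule quantitative:

$$
\min\Big(\eta^{\rm o},\ \frac{m\lambda^{\rm o}}{4k_{\rm B}}\Big)\ \ge\ \frac{p}{\langle|\nu_2|^2/\omega_2\rangle}.\tag{10}
$$

If $\nu_2$ is independent of $g$, the choice $\zeta=\nu_2$ in Eq. (8) gives $\nu_\eta=\nu_\lambda=\nu_2$, whatever the higher harmonics are. This extends the classical solution for Maxwell molecules [8]. Equations (8)–(10) are then equalities, so they are sharp.

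In particular, non-Hermiticity does not suffice for odd transport. The cross-section $\sigma\propto(1+\tfrac12\sin4\theta)/g$ has $\omega_4\ne0$, so that $L\neq L^\dagger$. Yet $\nu_2$ is a real constant, and $\eta^{\rm o}=\lambda^{\rm o}=0$ at all temperatures.

*Examples.* The lowest Sonine value of both Hall ratios is $t=\omega_2/\gamma_2$ when the cross-section is independent of the speed. Two such models have been studied.

| Model | $\sigma(\theta)$ on $(-\pi,\pi)$, up to a constant | $t$ |
|---|---|---|
| Rotated disks [3] | $\lvert\sin[(\theta+\alpha)/2]\rvert$ | $\sin2\alpha/(15+\cos2\alpha)$ |
| Chiral radii [6], $\lvert\varepsilon\rvert\le1$ | $\lvert\sin(\theta/2)\rvert+\varepsilon\sin(\theta/2)$ | $-\varepsilon/4$ |

In both models the exact odd coefficients vanish if $t=0$. Otherwise (SM, Sec. III),

$$
0.89\le\frac{\eta^{\rm o}}{t\,\eta}\le1,\qquad 0.89\le\frac{\lambda^{\rm o}}{t\,\lambda}\le1.\tag{11}
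$$

For rotated disks, the Hall ratios never exceed $1/\sqrt{224}$. This explains the maximum near $1/15$ found numerically in Ref. [3]. Equation (11) also excludes, for these gases, the factor of two between the Hall angles given by the relaxation time model of that work. The fifth-order values of Ref. [6] at $\varepsilon=0.5$ correspond to $0.9997$ and $0.990$, both inside the interval.

*The range of the transport coefficients.* In these examples, heat transport closely tracks momentum transport. Our main result is that no such relation holds in general. At any given $n$ and $T$,

$$
\big\{(\eta,\eta^{\rm o},\lambda,\lambda^{\rm o})\text{ of odd ideal gases}\big\}=\big\{\eta>0,\ \lambda>0,\ \ \eta^{\rm o},\lambda^{\rm o}\in\mathbb R\big\}.\tag{12}
$$

Each point is attained exactly. The cross-section can be chosen smooth, bounded above and below by positive constants, and constant outside a bounded range of speeds. Thus the Prandtl number can take any positive value. The two odd coefficients can have opposite signs, and either can vanish while the other does not.

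The mechanism is a resonance. Frequent small deflections to one side rotate the relative velocity at a rate $W'(g^2)$, with almost no dissipation. Their effect on a perturbation of type $\ell$ is

$$
L\phi\ \to\ \frac{i\ell}{2}\Big[\Omega\,\phi+\frac1n\int f_2^\circ\,W\,\phi_2\,d^2c_2\Big],\tag{13}
$$

with speeds in thermal units and $\Omega$ determined by $W$. The first term is a speed-dependent version of the effective magnetic field of Ref. [3]. The second accounts for the collision partners and restores momentum conservation.

A strong rotation suppresses every perturbation except the zero modes of this operator. We choose $W$ so that one zero mode carries heat and another carries stress. Their two damping rates and two detunings can then be adjusted independently (SM, Sec. IV).

The resulting cross-sections are finely tuned to the chosen temperature, and we do not claim that a simple particle shape produces them. All our statements concern the Boltzmann level of description.

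In conclusion, the conservation laws of binary collisions impose no relation among the four transport coefficients of an odd ideal gas. A definite handedness of the collisions does restrict them: it fixes the sign of both odd coefficients and bounds them away from zero.

---

# Supplemental Material

Sections I–III prove Eqs. (6)–(11). Section IV proves Eq. (12) and uses only Sec. I. The Bessel identities that we need are collected in the Appendix.

## I. The linearized collision operator

### A. Harmonic decomposition

Write $z=re^{i\vartheta}=(c_x+ic_y)/\sqrt{2k_{\rm B}T/m}$. The average $\mathbb E$ runs over independent $z_1,z_2$ with density $e^{-|z|^2}/\pi$, and $(\chi,\phi)=\mathbb E[\bar\chi\phi]$. Let $B=ng\sigma$ be the collision kernel. From now on $g=|z_1-z_2|$ is dimensionless.

The variables $G=(z_1+z_2)/\sqrt2$ and $u=(z_1-z_2)/\sqrt2$ are independent and have the same Gaussian law. With $\Phi(G,u)=\phi(z_1)+\phi(z_2)$, Eq. (2) becomes

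$$
L\phi(z_1)=\mathbb E\Big[\int B(g,\theta)\,\big[\Phi(G,e^{i\theta}u)-\Phi(G,u)\big]\,d\theta\ \Big|\ z_1\Big].\tag{S1}
$$

Decompose $\Phi=\sum_k\Phi_k$, with $\Phi_k(G,e^{i\theta}u)=e^{ik\theta}\Phi_k(G,u)$. Only even $k$ occur, since $\Phi$ is even in $u$. Define $X$ and $X_k$ from $\chi$ in the same way. Symmetrizing over the two particles gives

$$
\mathcal N(\chi,\phi)\equiv-(\chi,L\phi)=\sum_{k\neq0}\mathbb E[\nu_k\bar X_k\Phi_k].\tag{S2}
$$

This yields Eq. (6), with $w_k=\mathbb E[\,|\Phi_k|^2\,|\,g]$. It also shows that $L^\dagger$ has the kernel $B(g,-\theta)$.

### B. Transport coefficients

For $\ell=1,2$, let $H_\ell$ be the space of square-integrable functions $h(r)e^{i\ell\vartheta}$ orthogonal to the collisional invariants. The only nontrivial constraint is $(z,\phi)=0$, for $\ell=1$.

We use the spectral gap theorem of Baranger and Mouhot [12] in the following special case. For $B=\min(1,g)$, there is $c>0$ such that $\mathcal N(\phi,\phi)\ge c\|\phi\|^2$ for all $\phi$ orthogonal to the invariants. By Eq. (S2) and our assumption on $\gamma_k$, it follows that

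$$
\operatorname{Re}\mathcal N(\phi,\phi)\ge c'\|\phi\|^2\quad\text{on }H_\ell ,\tag{S3}
$$

where $c'>0$ depends only on the lower bound for $\gamma_k$.

The heat flux and the shear stress are represented by

$$
b_1=\tfrac12z(r^2-2),\qquad b_2=z^2/\sqrt2,\qquad\|b_\ell\|^2=\ell/2 .
$$

Complete the polynomials of $H_\ell$ in the norm $(\operatorname{Re}\mathcal N)^{1/2}$. This space contains every polynomially bounded element of $H_\ell$, because polynomials are dense for the weights $(1+r)^Ne^{-r^2}$. The form $\mathcal N$ is bounded on it because $|\omega_k|\le C\gamma_k$. The Lax–Milgram theorem then gives a unique $\phi$ such that

$$
\mathcal N(\chi,\phi)=(\chi,b_\ell)\quad\text{for all }\chi.\tag{S4}
$$

This solution is $-L^{-1}b_\ell$, and its Sonine approximations converge to it by Céa's lemma.

The Chapman–Enskog formulas [3] are

$$
\eta_{ijkl}=-\frac{n}{k_{\rm B}T}(\Pi_{ij},L^{-1}\Pi_{kl}),\qquad \lambda_{ij}=-\frac{n}{k_{\rm B}T^2}(q_i,L^{-1}q_j),
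$$

with $\Pi_{ij}=m(c_ic_j-c^2\delta_{ij}/2)$ and $q_i=(mc^2/2-2k_{\rm B}T)c_i$. Combining Cartesian components into complex ones gives Eq. (4), with

$$
1/\nu_*=(b_\ell,\phi).\tag{S5}
$$

Here $\nu_*=\nu_\lambda$ for $\ell=1$ and $\nu_*=\nu_\eta$ for $\ell=2$. Taking $\chi=\phi$ in Eq. (S4) gives

$$
\frac{\gamma_*}{|\nu_*|^2}=\sum_{k>0}\mathbb E[\gamma_k(w_k+w_{-k})],\qquad
\frac{\omega_*}{|\nu_*|^2}=\sum_{k>0}\mathbb E[\omega_k(w_k-w_{-k})].\tag{S6}
$$

In particular, $\eta>0$ and $\lambda>0$.

## II. Sign rule and bounds

### A. Two sum rules

Let $S_1=u^2\bar G/\sqrt2$ and $S_2=u^2/\sqrt2$. Direct expansion shows three things:

- $2\,\mathbb E[S_\ell\,|\,z_1]=b_\ell(z_1)$.
- The only harmonic of $b_\ell(z_1)+b_\ell(z_2)$ with $k\ne0$ is $(\ell/2)S_\ell$, which has $k=2$.
- $\mathbb E[\,|S_\ell|^2\,|\,g]=g^4/8$. The average (5) is $\langle h\rangle=\mathbb E[h\,g^4/8]$.

Define $F(g)=8g^{-4}\,\mathbb E[\bar S_\ell\Phi\,|\,g]$. Then $FS_\ell$ is the orthogonal projection of $\Phi_2$ on $S_\ell$ at fixed $g$, so

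$$
w_2\ge|F|^2g^4/8.\tag{S7}
$$

Equation (S5), and Eq. (S4) with $\chi=b_\ell$, become

$$
\langle F\rangle=1/\nu_*,\qquad\langle\nu_2F\rangle=1.\tag{S8}
$$

### B. Comparison of opposite harmonics

We now show that, for every $\phi\in H_\ell$ and almost every $g$,

$$
w_k\ge w_{-k}\quad(k=2,4,\dots),\qquad w_2-w_{-2}\ge|F|^2g^4/8.\tag{S9}
$$

By density, it suffices to treat polynomials $\phi$.

The average over $G$ of $\phi((G+u)/\sqrt2)$ equals $u^\ell$ times a polynomial in $|u|^2$. It can therefore be written as $\bar\partial^\ell\psi$, with $\psi$ a polynomial in $|u|^2$. Here $\partial$ and $\bar\partial$ are the complex derivatives.

The complex Hermite polynomials $h_{qq'}(G)$ are orthogonal. They satisfy $\mathbb E|h_{qq'}|^2=q!\,q'!$ and $\mathbb E[\bar h_{qq'}f]=\mathbb E[\partial^q\bar\partial^{q'}f]$. Derivatives in $G$ and in $u$ act identically on a function of $G+u$, so

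$$
\phi\Big(\frac{G+u}{\sqrt2}\Big)=\sum_{q,q'\ge0}\frac{h_{qq'}(G)}{q!\,q'!}\ \partial^q\bar\partial^{\,q'+\ell}\psi(u).
$$

The term $(q,q')$ belongs to the harmonic $k=\ell+q'-q$. Adding $\phi(z_2)$ doubles the even harmonics and cancels the odd ones.

Since $\psi$ is invariant under $u\leftrightarrow\bar u$, we can set

$$
I_{kq}=4\,|\partial^q\bar\partial^{\,q+k}\psi|^2=4\,|\partial^{q+k}\bar\partial^{\,q}\psi|^2 .
$$

For even $k\ge2$, orthogonality in $G$ gives

$$
w_k=\sum_{q\ge0}\frac{I_{kq}}{q!\,(q+k-\ell)!},\qquad
w_{-k}=\sum_{q\ge\ell}\frac{I_{kq}}{(q+k)!\,(q-\ell)!}.\tag{S10}
$$

The coefficient of $I_{kq}$ in the second sum is that in the first sum multiplied by $\prod_{j=0}^{\ell-1}(q-j)/(q+k-j)<1$. This proves $w_k\ge w_{-k}$.

For $k=2$, the term $q=0$ is absent from the second sum. It comes from $h_{0,2-\ell}=\bar G^{2-\ell}$, so it is the mean square of the projection $FS_\ell$. This completes the proof of Eq. (S9).

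### C. Consequences

Equations (S6) and (S7) give $\gamma_*/|\nu_*|^2\ge\langle\gamma_2|F|^2\rangle$. By Eq. (S8) and the Cauchy–Schwarz inequality,

$$
\frac{|\nu_*-\zeta|^2}{|\nu_*|^2}=|\langle(\nu_2-\zeta)F\rangle|^2\le\Big\langle\frac{|\nu_2-\zeta|^2}{\gamma_2}\Big\rangle\frac{\gamma_*}{|\nu_*|^2}.
$$

This is Eq. (8).

In a one-handed gas, Eqs. (S6) and (S9) give $\omega_*/|\nu_*|^2\ge\langle\omega_2|F|^2\rangle$. The function $F$ is real-analytic for $g>0$, because the average over $G$ is a Gaussian convolution of $\phi\in H_\ell$. It is not identically zero, by Eq. (S8), so its zeros are isolated. Hence $\omega_*>0$ whenever $\omega_2>0$ on a set of positive measure, which is Eq. (7).

The same Cauchy–Schwarz step with the weight $\omega_2$ gives Eq. (9). Equation (10) follows because $\operatorname{Im}(1/\nu_*)=\omega_*/|\nu_*|^2$.

## III. Chiral hard disks

For a speed-independent cross-section, write $\nu_k=g\hat\nu_k$, with $\hat\nu_k=\hat\gamma_k-i\hat\omega_k$. The two models of the main text have, respectively,

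$$
\hat\nu_k\propto1+\frac{e^{-ik\alpha}}{4k^2-1}\qquad\text{and}\qquad\hat\nu_k\propto\frac{4k^2+2ik\varepsilon}{4k^2-1}.
$$

Both satisfy

$$
|\hat\omega_k|/\hat\gamma_k\le|t|\le1/4\qquad(k\ne0\text{ even}).\tag{S11}
$$

In the second model the ratio is $|\varepsilon/2k|$. In the first, $|\sin k\alpha|\le|k/2|\,|\sin2\alpha|$ bounds it by $|\sin2\alpha|/31$ for $|k|\ge4$. If $t=0$, Eq. (S6) gives $\omega_*=0$.

For $t\neq0$, let $P_k=\mathbb E[g\,w_k]$, so that $1/\bar\nu_*=\sum_k\hat\nu_kP_k$. Equations (S7) and (S8) imply

$$
|\nu_*|^{-2}\le\langle g^{-1}\rangle P_2,\qquad 1\le|\hat\nu_2|^2\langle g\rangle P_2 .
$$

Multiplying these inequalities gives

$$
\Big|\sum_k\frac{\hat\nu_kP_k}{\hat\nu_2P_2}\Big|\le\sqrt{\langle g\rangle\langle g^{-1}\rangle}=\sqrt{\frac{45\pi}{128}}<1.051.\tag{S12}
$$

Set $Y=\sum_{k\ne0,2}\hat\gamma_kP_k/(\hat\gamma_2P_2)$. By Eq. (S11),

$$
\operatorname{Re}\frac{\hat\nu_k}{\hat\nu_2}\ge\frac{\hat\gamma_k}{\hat\gamma_2}\,\frac{1-t^2}{1+t^2}\ge\frac{15}{17}\,\frac{\hat\gamma_k}{\hat\gamma_2}.
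$$

The real part of the sum in Eq. (S12) is thus at least $1+15Y/17$, so $Y<0.058$.

Finally, Eqs. (S6) and (S11) give $\omega_*/\gamma_*=t(1+Y')/(1+Y)$ with $|Y'|\le Y$. Since $0.942/1.058>0.89$, Eq. (11) follows.

## IV. Construction of a gas with prescribed coefficients

Fix target values of $\nu_\lambda$ and $\nu_\eta$ with positive real parts. We first build a dissipationless operator with a zero mode in each of $H_1$ and $H_2$. We then add damping, and finally pass to an actual cross-section.

### A. The drift operator

Let $W$ be a smooth real function of $g^2$, polynomially bounded together with its derivative. Rotating $u$ at the rate $W'(g^2)$ moves the velocities according to $\dot z_j=(i/2)\bar\partial_jW$. Therefore

$$
W'\,\partial_\theta\Phi=\frac i2\sum_{j=1,2}\big[\bar\partial_jW\,\partial\phi(z_j)-\partial_jW\,\bar\partial\phi(z_j)\big],
$$

where $\partial_\theta\Phi$ is the derivative of $\Phi(G,e^{i\theta}u)$ at $\theta=0$.

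Average over $z_2$, integrate the term $j=2$ by parts, and use $(z\partial-\bar z\bar\partial)\phi=\ell\phi$. The result is Eq. (13):

$$
\mathbb E[W'\partial_\theta\Phi\,|\,z_1]=\frac{i\ell}{2}A_W\phi,\qquad
A_W\phi=\Omega_W\phi+\mathbb E[W\phi(z_2)\,|\,z_1],\qquad
\Omega_W=\frac{d\,\mathbb E[W|z_1]}{d(r_1^2)}.\tag{S13}
$$

The operator $A_W$ is symmetric, and $A_Wz=0$ by momentum conservation. The same structure appears in the Euler equation linearized about a Gaussian vortex [13].

We use three building blocks:

$$
W_0=\tfrac12g^4+(a-2)g^2,\qquad W_j=J_0(\kappa_jg)+\tfrac14\kappa_j^2e^{-\kappa_j^2/4}g^2\quad(j=1,2).
$$

Here $\kappa_1=\kappa$ and $\kappa_2=3\kappa$. The parameter $\kappa$ will be large, and $a\ge0$ will be small. The Appendix gives

$$
\Omega_{W_0}=a+r^2,\qquad\Omega_{W_j}=\tfrac14\kappa_j^2e^{-\kappa_j^2/4}\Big[1-\frac{2J_1(\kappa_jr)}{\kappa_jr}\Big].
$$

Thus $\Omega_{W_j}$ is bounded, and $0\le\Omega_{W_j}\le\epsilon_\kappa r^2$ with $\epsilon_\kappa=O(\kappa^4e^{-\kappa^2/4})$.

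On $H_\ell$, the integral terms in Eq. (S13) are simple:

- $W_0$ gives $\frac12z^2(z^2,\phi)$ if $\ell=2$, and a multiple of $z$ if $\ell=1$.
- $W_j$ gives $f_j\,(f_j,\phi)$, where $f_j=J_\ell(\kappa_jr)e^{i\ell\vartheta}$.

Take

$$
W=W_0+W_1/\tau_1+W_2/\tau_2,
$$

with $\tau=(\tau_1,\tau_2)$ in a small neighborhood of

$$
\tau^*=\tfrac1{81}\big(-52+4\sqrt7,\ -52-4\sqrt7\big).
$$

For large $\kappa$, the function $\Omega\equiv\Omega_W=a+r^2[1+O(\epsilon_\kappa)]$ is at least $a+r^2/2$.

### B. Two simultaneous zero modes

Write $[f,h]=(f,h/\Omega)$, and define

$$
Rf=\frac1\Omega\Big(f-\frac{[z^\ell,f]}{2(\ell-1)+[z^\ell,z^\ell]}\,z^\ell\Big),\qquad M^{(\ell)}_{jj'}=(f_j,Rf_{j'}).\tag{S14}
$$

The matrices $M^{(\ell)}$ are real and symmetric.

Let $a>0$. For $\ell=2$, $Rf$ is the unique solution of $\Omega\phi+\frac12z^2(z^2,\phi)=f$. For $\ell=1$, it is the unique $\phi\perp z$ such that $\Omega\phi-f$ is a multiple of $z$. Since $A_W\phi$ is always orthogonal to $z$, the solutions of $A_Wv=0$ in $H_\ell$ are exactly

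$$
v_\ell=R(\beta_1f_1+\beta_2f_2),\qquad\big(\operatorname{diag}\tau+M^{(\ell)}\big)\beta=0.\tag{S15}
$$

The brackets in Eq. (S14) also converge at $a=0$, since their integrands are $O(r^{2\ell-2})$ at the origin. By dominated convergence, they and their $\tau$-derivatives are continuous for $a\ge0$. We may therefore set $a=0$ first.

As $\kappa\to\infty$, the Appendix gives

$$
[z^\ell,z^\ell]\to1,\qquad[z^\ell,f_j]\sim(2/\kappa_j)^\ell,\qquad
M^{(\ell)}\to\frac1\ell\begin{pmatrix}1&3^{-\ell}\\3^{-\ell}&1\end{pmatrix}.\tag{S16}
$$

The convergence of $M^{(\ell)}$ holds in $C^1$ with respect to $\tau$, which enters only through the $O(\epsilon_\kappa)$ term of $\Omega$. In the limit, the two matrices in Eq. (S15) are both singular when

$$
(\tau_1+1)(\tau_2+1)=\tfrac19,\qquad(2\tau_1+1)(2\tau_2+1)=\tfrac1{81}.
$$

The point $\tau^*$ solves these equations, with Jacobian $2(\tau_1^*-\tau_2^*)\neq0$. For large $\kappa$, the two exact determinants therefore have a nondegenerate common zero $\tau$, which tends to $\tau^*$.

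Each kernel is one-dimensional because $M^{(\ell)}_{12}\ne0$. It is spanned by $\beta=(M^{(\ell)}_{12},-\tau_1-M^{(\ell)}_{11})$, and both components have nonzero limits. We need three further properties, each valid for large $\kappa$.

**(i) The zero modes carry currents:** $(b_\ell,v_\ell)\ne0$.

Equations (S14) and (S16) give $(z^2,Rf_j)\sim\frac83\kappa_j^{-2}$ for $\ell=2$. For $\ell=1$, the bracket $[zr^2,f_j]$ is exponentially small and $[zr^2,z]\to1$, so $(zr^2,Rf_j)\sim-2\kappa_j^{-1}$.

Hence $\kappa^\ell(b_\ell,v_\ell)$ tends to a nonzero multiple of $\beta_1+3^{-\ell}\beta_2$. By the first row of Eq. (S15), the limit of this combination is $-\ell\tau_1^*\beta_1\ne0$.

**(ii) The zero modes can be detuned independently:** the real matrix $K_{\ell j}=(v_\ell,A_{W_j}v_\ell)$ is invertible.

Since $(f_j,v_\ell)=-\tau_j\beta_j$, we have

$$
K_{\ell j}=\tau_j^2\beta_j^2+(v_\ell,\Omega_{W_j}v_\ell).
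$$

This expression is finite and continuous down to $a=0$. Its last term is $O(\epsilon_\kappa)$, because $(v_\ell,\Omega v_\ell)$ stays bounded by Eq. (S16).

The two rows of Eq. (S15) give $\beta_2^2/\beta_1^2\to(\tau_1^*+1/\ell)/(\tau_2^*+1/\ell)$. This ratio differs for $\ell=1$ and $\ell=2$, since $\tau_1^*\ne\tau_2^*$. The rows of $K$ are thus independent.

**(iii) At $a=0$, $v_2$ is bounded but $v_1$ is not square-integrable.**

The first statement follows from $|\Omega v_2|\le Cr^2$. Near the origin, $\Omega v_1=z\,[C_1+O(r^2)]$, with

$$
C_1=\tfrac\kappa2(\beta_1+3\beta_2)+O(1/\kappa).
$$

The second row of Eq. (S15) gives $\beta_1+3\beta_2\to-3\tau_2^*\beta_2\neq0$. So $|v_1|$ diverges as $1/r$, which proves the second statement.

Now fix a large $\kappa$. The implicit function theorem continues $\tau$ to small $a>0$, and properties (i) and (ii) persist. Rescale $v_\ell$ so that $(b_\ell,v_\ell)=1$. The rescaled $K$ is still invertible.

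For $a>0$, both modes are smooth and bounded, with polynomially bounded derivatives. As $a\to0$, $v_2$ stays uniformly bounded, while $\|v_1\|\to\infty$ by (iii) and Fatou's lemma. At fixed $a$, Eq. (S14) gives

$$
v_1\to0,\qquad v_2\to-\tfrac12(z^2,v_2)\,e^{2i\vartheta}=-e^{2i\vartheta}/\sqrt2\qquad(r\to\infty).\tag{S17}
$$

### C. Choice of the damping

For an angle-independent kernel $h(g)\ge0$, let $D_\ell[h]$ be the corresponding value of $\mathcal N(v_\ell,v_\ell)$:

$$
D_\ell[h]=\pi\,\mathbb E\Big[h(g)\sum_{k\ne0}w_k\Big],
$$

with $w_k$ computed from $v_\ell$.

For $h=g$, the gap (S3) gives $D_1\ge c'\|v_1\|^2$, which diverges as $a\to0$. Meanwhile $D_2$ stays bounded. Fix $a>0$ so that $D_1[g]/D_2[g]$ exceeds the target ratio $\operatorname{Re}\nu_\lambda/\operatorname{Re}\nu_\eta$.

Next let $g\to\infty$. By Eq. (S17) and bounded convergence, $\sum_{k\ne0}w_k$ tends to $0$ for $v_1$ and to $2$ for $v_2$. A smooth bump $h_0\ge0$ supported at large enough speeds therefore has $D_1[h_0]/D_2[h_0]$ below the target ratio.

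Consider the background $B_0=s_1g+s_2h_0(g)$. The linear map $s\mapsto(D_1[B_0],D_2[B_0])$ is invertible. It takes the value $(\operatorname{Re}\nu_\lambda,\operatorname{Re}\nu_\eta)$ at a point with $s_1,s_2>0$.

### D. From the drift to a cross-section

For $\xi\in\mathbb R^2$ and large $\Lambda$, set

$$
V=\Lambda W'+\xi_1W_1'+\xi_2W_2',\qquad V_\pm=\tfrac12\big(\sqrt{1+V^2}\pm V\big),\qquad\delta=\Lambda^{-2}.
$$

Let $\varrho$ be a smooth probability density with mean $1$ and compact support in $(0,2)$. Let $0\le\chi_\Lambda(g)\le1$ be smooth, compactly supported in $(0,\infty)$, and equal to $1$ on $[1/\Lambda,\Lambda]$. Our kernel is

$$
B(g,\theta)=B_0(g)+\frac{\chi_\Lambda(g)}{\delta^2}\Big[V_+\,\varrho(\theta/\delta)+V_-\,\varrho(-\theta/\delta)\Big].\tag{S18}
$$

The cross-section, proportional to $B/g$, has all the properties announced after Eq. (12). It therefore satisfies our standing assumptions.

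Let $(s,\xi)$ range over a compact set on which $s_1,s_2>0$. Let $f\in H_\ell$ be smooth, with polynomially bounded derivatives. A Taylor expansion in $\theta$ and Eq. (S13) give

$$
L^\dagger f=L_0f-\frac{i\ell}{2}\Big(\Lambda A_W+\sum_j\xi_jA_{W_j}\Big)f+O(1/\Lambda)\tag{S19}
$$

in norm, uniformly in $(s,\xi)$. Here $L_0$ is the operator with kernel $B_0$. The error has three sources:

- The Taylor remainder is $O(\Lambda\delta)$, because $V_\pm\le C\Lambda(1+g^2)$.
- The region $g<1/\Lambda$ has probability $O(\Lambda^{-2})$, and $\partial_\theta\Phi$ carries a factor $g$. It contributes $O(\Lambda\cdot\Lambda^{-1}\cdot\Lambda^{-1})$ to the norm.
- The region $g>\Lambda$ contributes a Gaussian tail.

We now identify the limit by weak compactness, as in problems of diffusion with a large drift [14]. Let $\phi_\Lambda$ solve Eq. (S4), so that

$$
-(L^\dagger f,\phi_\Lambda)=(f,b_\ell).\tag{S20}
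$$

Since $B\ge B_0$, Eq. (S3) bounds $\|\phi_\Lambda\|$ uniformly. Take any sequence $\Lambda\to\infty$ along which $(s,\xi)$ converges, and let $\phi$ be a weak limit point of $\phi_\Lambda$.

Dividing Eq. (S20) by $\Lambda$ gives $(A_Wf,\phi)=0$. We may take for $f$ any smooth compactly supported function of type $\ell$, because subtracting its component along $z$ does not change $A_Wf$. Hence $A_W\phi=0$, and $\phi=\mu v_\ell$ for some number $\mu$.

Next take $f=v_\ell$ in Eq. (S20). The term of order $\Lambda$ vanishes exactly, and the limit is

$$
\mu\Big(D_\ell[B_0]-\frac{i\ell}{2}\sum_jK_{\ell j}\xi_j\Big)=1 .
$$

This determines $\mu$, and Eq. (S5) gives $1/\nu_*\to\mu$. The sequence was arbitrary, so

$$
\nu_*\ \longrightarrow\ D_\ell[B_0]-\frac{i\ell}{2}\sum_jK_{\ell j}\xi_j\qquad(\ell=1,2),\tag{S21}
$$

uniformly on the compact set of parameters.

### E. Exact attainment

The right-hand side of Eq. (S21) defines a real-linear map $\mathcal T$ from $x=(s,\xi)\in\mathbb R^4$ to $\mathbb C^2$. It is invertible by Sec. IV C and property (ii). The preimage $x_0$ of the target has $s_1,s_2>0$. Choose a closed ball around $x_0$ on which this remains true.

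For fixed $\Lambda$, the exact map $\mathcal T_\Lambda:x\mapsto(\nu_\lambda,\nu_\eta)$ is continuous on the ball. Indeed, a small change of $x$ changes $B/g$ by a uniformly small amount, and so changes $\mathcal N$ by a small amount relative to $\operatorname{Re}\mathcal N$.

By Eq. (S21), the continuous map

$$
x\mapsto x_0+\mathcal T^{-1}\big(\mathcal Tx-\mathcal T_\Lambda(x)\big)
$$

sends the ball into itself once $\Lambda$ is large enough. Brouwer's theorem gives a fixed point, at which $\mathcal T_\Lambda(x)=\mathcal Tx_0$. The kernel (S18) then has exactly the prescribed transport coefficients. Together with $\eta,\lambda>0$ from Sec. I, this proves Eq. (12).

## Appendix: Gaussian and Bessel identities

The Gaussian moments used for $W_0$ are $\mathbb E[g^2|z_1]=r_1^2+1$ and $\mathbb E[g^4|z_1]=r_1^4+4r_1^2+2$.

The addition theorem, Weber's integral and the Weber–Schafheitlin integral read [15]

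$$
J_0(\kappa g)=\sum_{l\in\mathbb Z}J_l(\kappa r_1)J_l(\kappa r_2)e^{il(\vartheta_1-\vartheta_2)},\qquad
\mathbb E[r^lJ_l(\kappa r)]=(\kappa/2)^le^{-\kappa^2/4},
$$

$$
\int_0^\infty J_\ell(\kappa r)J_\ell(\kappa'r)\,\frac{dr}{r}=\frac1{2\ell}\Big(\frac{\kappa}{\kappa'}\Big)^\ell\qquad(\kappa\le\kappa').
$$

The first two give $\Omega_{W_j}$ and the integral term of $A_{W_j}$. The function $2J_1(x)/x$ is the average of $\cos(xy_1)$ over $y$ in the unit disk, so $0\le1-2J_1(x)/x\le x^2/8$.

From $J_1=-J_0'$ and $J_2(x)=2J_1(x)/x-J_0(x)$, we obtain

$$
\int_0^\infty J_1(\kappa r)e^{-r^2}dr=\frac{1-e^{-\kappa^2/4}}{\kappa},\qquad
\int_0^\infty rJ_2(\kappa r)e^{-r^2}dr=\frac{2(1-e^{-\kappa^2/4})}{\kappa^2}-\frac{e^{-\kappa^2/4}}2 .
$$

At $a=0$, replacing $\Omega$ by $r^2$ changes each bracket of Sec. IV B by $O(\epsilon_\kappa)$. The radial measure is $2re^{-r^2}dr$, so the last two integrals give $[z^\ell,f_j]$. Rescaling $r$ by $\kappa$ and using dominated convergence reduces $[f_j,f_{j'}]$ to the Weber–Schafheitlin integral. This yields Eq. (S16).

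## References

1. J. E. Avron, J. Stat. Phys. **92**, 543 (1998).
2. M. Fruchart, C. Scheibner and V. Vitelli, *Odd viscosity and odd elasticity*, arXiv:2207.00071.
3. M. Fruchart, M. Han, C. Scheibner and V. Vitelli, *The odd ideal gas: Hall viscosity and thermal conductivity from non-Hermitian kinetic theory*, arXiv:2202.02037.
4. E. Eren, M. Fruchart and V. Vitelli, *A collisional model of odd fluids: from Boltzmann equation to chiral hydrodynamics*, arXiv:2508.12944.
5. R. Maire, A. Petrini, U. Marini Bettolo Marconi and L. Caprini, *Kinetic theory of chiral active disks: odd transport and torque density*, arXiv:2603.04273.
6. R. Lier and P. Matus, *Chapman–Enskog expansion for chirally colliding disks*, arXiv:2602.21367.
7. T. Van Vu, V. T. Vo and K. Saito, *Dissipation, quantum coherence, and asymmetry of finite-time cross-correlations*, arXiv:2305.18000.
8. S. Chapman and T. G. Cowling, *The Mathematical Theory of Non-uniform Gases*, 3rd ed. (Cambridge University Press, 1970).
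9. G. W. Milton, Commun. Pure Appl. Math. **43**, 63 (1990).
10. A. V. Cherkaev and L. V. Gibiansky, J. Math. Phys. **35**, 127 (1994).
11. L. E. G. Ah-Sam, H. H. Jensen and H. Smith, J. Stat. Phys. **3**, 17 (1971).
12. C. Baranger and C. Mouhot, Rev. Mat. Iberoam. **21**, 819 (2005), arXiv:math/0607532.
13. T. Gallay and Y. Maekawa, *Existence and stability of viscous vortices*, arXiv:1610.08384.
14. H. Berestycki, F. Hamel and N. Nadirashvili, Commun. Math. Phys. **253**, 451 (2005).
15. G. N. Watson, *A Treatise on the Theory of Bessel Functions*, 2nd ed. (Cambridge University Press, 1944), Chaps. XI and XIII.
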